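\documentclass[pra,twocolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\it #1}\ }
\newcommand{\finish}{\hfill$\square$\par\medskip}
\begin{document}

\title{The consistent rules for counterfactual reasoning in time-symmetric quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strongest consistent rules are found for reasoning about unperformed measurements on a preselected and postselected quantum system in a ``measurement-ready condition''. A rule may assert certainties, probabilities or merely bounds on probabilities. It is required to be invariant, and not to withdraw an assertion when an independent system is added or when the system is made ready for a finer measurement. Every such rule is shown to be implied by a fixed mixture of three rules: the Born rule for the initial state, the Born rule for the final state, and the rule that the system is on some path reached by both states. This gives a necessary and sufficient qualification for elements of reality. It also shows that a rule which draws elements of reality from both states can ascribe no probability other than 0 or 1.
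\end{abstract}

\maketitle

\section{Introduction}

Time-symmetric quantum theory (TSQT) describes an ensemble by the state in which it is prepared together with the state in which it is later found. The probabilities for a measurement made in between are given by the rule of Aharonov, Bergmann and Lebowitz (ABL) \cite{abl}. Applied to measurements that are not made, the rule gives definite values to non-commuting observables and places one particle in each of two boxes \cite{aad,vaa,av}. That use of the rule has been criticised \cite{bubbrown,sharp,cohen,kastner} and defended \cite{vaidman99}.

Several restrictions have been proposed. Kastner \cite{kastner} confines the counterfactual use of the rule to consistent families of histories. Different consistent families can yield contrary inferences \cite{kent97}, and Kent \cite{kent96} and Wallden \cite{wallden} have given criteria which discard enough families to prevent this. Miller \cite{miller} requires that the system really undergo the reversible interactions that make it ready for the unperformed measurement. He shows that this removes the simultaneous values of non-commuting observables and the conflict with an assumption of Gleason's theorem. Later work has traced the paradoxes to contextuality \cite{ls,pl} and coherence \cite{kwg}, and has compared the ABL formula with other product rules \cite{razo}. Each of these works concerns particular rules. It does not appear to have been determined how much \emph{any} rule can consistently assert.

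In the present work that question is answered under three general requirements, without assuming the ABL formula. The strongest consistent rules form a triangle (Theorem 1). One vertex gives the weakest sufficient strengthening of Miller's qualification for elements of reality. The opposite edge consists of exactly those rules in the triangle for which no measurement-ready condition is needed (Theorem 2). Some consequences for the standard examples are then set out.

\section{Counterfactual reasoning}

As in Ref.~\cite{miller}, a system in the real world (RW), where no intermediate measurement occurs, is compared with a copy in a counterfactual world (CFW), where one does. Hilbert spaces may have any finite dimension and the selected states are rays. Let $\ket a$ be the preselected state evolved forward to the time of interest and $\ket b$ the postselected state evolved backward to that time. The RW ensemble is taken to be non-empty, so the phases can be chosen to make $\gamma=\langle b|a\rangle>0$.

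A system is measurement-ready for an observable when each outcome could be established by an interaction that does not couple to that outcome \cite{miller}. Typically the system has been separated reversibly into paths, any of which could be blocked. The paths will be represented by mutually orthogonal projectors $P_1,\dots,P_m$ with sum $I$. They may have any rank, including zero. A sum of paths will be called a \emph{property} and $X=(a,b,\{P_i\})$ an \emph{arrangement}. If the paths are grouped into properties $D_j$ and the corresponding observable is measured in the CFW, the ABL rule gives
\begin{equation}
\text{Pr}^{\text{ABL}}[D_j]=\frac{|\bra bD_j\ket a|^2}{\sum_k|\bra bD_k\ket a|^2}.
\label{abl}
\end{equation}

The two Born probabilities and the weak value of path $i$ are
\begin{equation}
p^a_i=\bra aP_i\ket a,\quad p^b_i=\bra bP_i\ket b,\quad w_i=\frac{\bra bP_i\ket a}{\gamma}.
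\end{equation}
They make up the Gram matrix of $P_i\ket a$ and $P_i\ket b$,
\begin{equation}
G_i=\begin{pmatrix}p^a_i&\gamma w_i^*\\ \gamma w_i&p^b_i\end{pmatrix},\qquad
\sum_iG_i=\Gamma=\begin{pmatrix}1&\gamma\\ \gamma&1\end{pmatrix}.
\label{gram}
\end{equation}
Conversely, any list of $m$ positive semidefinite matrices with sum $\Gamma$ belongs to an arrangement of dimension $2m$. One chooses two vectors in $\mathbb C^2$ with Gram matrix $G_i$ for each $i$ and takes the direct sum.

The paths reached by both states form the set
\begin{equation}
S=\{i:\ P_i\ket a\neq0\ \text{and}\ P_i\ket b\neq0\}.
\end{equation}
Since $w_i=0$ outside $S$ and $\sum_iw_i=1$, $S$ is never empty. The probability distributions which vanish outside $S$ will be denoted by $\Delta(S)$.

The following definition is intended to prejudge as little as possible.

\head{Definition A}
A \emph{rule} makes, for each arrangement $X$, any number of assertions of the form $\sum_if_ir_i\geq0$, with $f_i$ real, about the probabilities $r_i$ ascribed to the paths in the RW. The set of probability distributions that satisfy all of them, and vanish on zero projectors, is $K(X)$. The rule is \emph{consistent} if $K(X)$ is never empty. A rule $K'$ \emph{implies} $K$ if $K'(X)\subseteq K(X)$ for every $X$.
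\medskip

Because $\sum_ir_i=1$, the assertions can include bounds and exact values for the probability of any property. A path is \emph{excluded} if $r_i=0$ throughout $K(X)$, and a property is an \emph{element of reality} if all paths outside it are excluded. The sets $K(X)$ are closed and convex, as in the theory of imprecise probability \cite{walley}. No relation is demanded between incompatible arrangements, so Miller's qualification is built in.

A consistent rule will be called \emph{admissible} if it meets three requirements.

(i) \emph{Invariance.} $K(X)$ depends on $X$ only through the list $(G_i)$. Two arrangements with the same list differ only by a unitary map and by dimensions orthogonal to every $P_i\ket a$ and $P_i\ket b$. The requirement is that such differences do not matter. In particular, a path reached by neither state is excluded.

(ii) \emph{Spectators.} Assertions are not withdrawn because some independent system is also preselected and postselected. That is, if $\langle b'|a'\rangle\neq0$,
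\begin{equation}
K(a\otimes a',\,b\otimes b',\,\{P_i\otimes I\})\subseteq K(a,b,\{P_i\}).
\end{equation}
A spectator leaves $p^a$, $p^b$ and $w$ unchanged and can replace $\gamma$ by any smaller positive value.

(iii) \emph{Refinement.} Assertions are not withdrawn because the system is also ready for a finer measurement. That is, suppose $X'$ has the same states as $X$ and $P_i=\sum_{\phi(z)=i}P'_z$ for some map $\phi$. If $r'\in K(X')$, then the distribution $r_i=\sum_{\phi(z)=i}r'_z$ belongs to $K(X)$.

The last requirement concerns readiness alone, since no measurement is made in the RW. Miller uses a principle of the same kind when he holds that conclusions based on one observable stand if the system is also made ready for another \cite{miller}.

The rule that asserts Eq.~(\ref{abl}) for every grouping of the paths meets (i)--(iii). So does the rule that asserts it only for groupings which form consistent families. The 3-box problem shows that neither rule is consistent. Miller's rule is stated for non-degenerate observables, but every observable becomes degenerate once a spectator is included. The question is therefore which assertions can be kept under (i)--(iii).

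\section{The admissible rules}

\subsection{Classification}

For non-negative numbers with $\lambda+\mu+\nu=1$, let
\begin{equation}
K_{\lambda\mu\nu}(X)=\{\lambda p^a+\mu p^b+\nu s:\ s\in\Delta(S)\}.
\label{triangle}
\end{equation}
Thus $K_{100}$ is ordinary prediction and $K_{010}$ is ordinary retrodiction. The rule $K_{001}$ asserts only that the system is on a path in $S$.

\head{Theorem 1}
(a) Each $K_{\lambda\mu\nu}$ is admissible, and none implies another. (b) Every admissible rule $K$ is implied by one of them. That is, there are constants $\lambda,\mu,\nu$ such that $K_{\lambda\mu\nu}(X)\subseteq K(X)$ for all arrangements $X$ in all dimensions.
\medskip

For rules that always give a single distribution, the conclusion parallels McConway's theorem that pooled opinions which respect marginalisation are weighted averages \cite{mcconway}; set-valued pooling is discussed in Ref.~\cite{stewart}. Here the rule may also depend on the weak values, and a third vertex appears. The proof uses the following lemma, in which the device of rotating arcs is that of systematic sampling \cite{madow}.

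\head{Lemma}
Let $K$ be admissible and let $(F_z)$ be a finite list of positive semidefinite matrices with sum $\Gamma$. For $\alpha=1,\dots,M$, let $\pi^\alpha_z$ be probability distributions on a finite set of labels $i$, and let $Y^\alpha$ be an arrangement with list
\begin{equation}
G^\alpha_i=\sum_z\pi^\alpha_z(i)F_z.
\end{equation}
Then there is a single probability distribution $u$ such that $\sum_zu_z\pi^\alpha_z\in K(Y^\alpha)$ for every $\alpha$.

\head{Proof}
Fix an integer $n$. For each $\alpha$ and $z$, divide a circle of unit circumference into consecutive half-open arcs $A^\alpha_{z,i}$ of lengths $\pi^\alpha_z(i)$. Rotate all these arcs by $k/n$, for $k=1,\dots,n$. The end points of the rotated arcs cut the circle into finitely many half-open cells $J$, of lengths $|J|$. Let $Z_n$ be an arrangement with paths $(z,J)$ and matrices $|J|F_z$. By consistency there is a distribution $r\in K(Z_n)$. Put $u^{(n)}_z=\sum_Jr_{z,J}$.

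For given $\alpha$ and $k$, assign the path $(z,J)$ to the label $i$ for which $J\subseteq A^\alpha_{z,i}+k/n$. The matrices assigned to $i$ add up to $G^\alpha_i$. By (i) and (iii), the image of $r$ under this assignment lies in $K(Y^\alpha)$. By convexity, so does the average of the images over $k$. Its $i$th component is
\begin{equation}
\sum_{z,J}r_{z,J}\,\frac{N^\alpha_{z,i}(J)}{n},
\label{average}
\end{equation}
where $N^\alpha_{z,i}(J)$ counts the $k$ with $J\subseteq A^\alpha_{z,i}+k/n$.

For any $x\in J$, this count is the number of the $n$ equally spaced points $x-k/n$ that lie in $A^\alpha_{z,i}$. It differs from $n\pi^\alpha_z(i)$ by at most one. Hence expression (\ref{average}) is within $1/n$ of $\sum_zu^{(n)}_z\pi^\alpha_z(i)$. Let $u$ be a limit point of $u^{(n)}$ as $n\to\infty$. The result follows because each $K(Y^\alpha)$ is closed.
\finish

\head{Proof of Theorem 1}
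(a) The sets in Eq.~(\ref{triangle}) are non-empty, closed and convex. They depend only on $p^a$ and $p^b$, which gives (i) and (ii). When paths are merged the Born probabilities add, and a group that contains a path reached by both states is itself reached by both. This gives (iii).

Now take three paths $\ket{x_1},\ket{x_2},\ket{x_3}$ and the states of Ref.~\cite{aad},
\begin{equation}
\ket a=\frac{\ket{x_1}+\ket{x_2}}{\sqrt2},\qquad \ket b=\frac{\ket{x_2}+\ket{x_3}}{\sqrt2}.
\label{aad}
\end{equation}
Here $S=\{2\}$, and $K_{\lambda\mu\nu}$ consists of the single distribution
\begin{equation}
\bigl(\lambda/2,\ 1-(\lambda+\mu)/2,\ \mu/2\bigr).
\label{point}
\end{equation}
Different triples give different points, so none of the rules implies another.

(b) Consider pairs $(X,s)$ in which $s\in\Delta(S)$ is strictly positive on $S$. Each pair defines a closed subset of the triangle of weights,
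\begin{equation}
T(X,s)=\{(\lambda,\mu,\nu):\ \lambda p^a+\mu p^b+\nu s\in K(X)\}.
\end{equation}
It is enough to find a point common to all these sets, because such $s$ are dense in $\Delta(S)$ and $K(X)$ is closed. By compactness, it is enough to do so for finitely many pairs $(X^\alpha,s^\alpha)$.

The method is to obtain all the $X^\alpha$, with suitable spectators, from one list of five matrices. For $L>3$, put $\gamma_L=1/(2L^2)$ and
\begin{equation}
W_0=1-L-\mathrm iL,\qquad W_1=L,\qquad W_2=\mathrm iL.
\end{equation}
Define
\begin{subequations}
\begin{eqnarray}
F_a&=&\text{diag}(1-3/L,\ 0),\\
F_b&=&\text{diag}(0,\ 1-3/L),\\
F_j&=&\begin{pmatrix}1/L&\gamma_LW_j^*\\ \gamma_LW_j&1/L\end{pmatrix},\quad j=0,1,2.
\end{eqnarray}
\end{subequations}
These matrices are positive semidefinite because $|W_j|\leq2L$. Since $\sum_jW_j=1$, their sum is $\Gamma$ with $\gamma=\gamma_L$.

For each pair, with the index $\alpha$ suppressed, define
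\begin{subequations}
\begin{eqnarray}
\pi_0&=&s,\\
\pi_1&=&s+(\text{Re}\,w-s)/L,\\
\pi_2&=&s+(\text{Im}\,w)/L,\\
\pi_a&=&\frac{p^a-(\pi_0+\pi_1+\pi_2)/L}{1-3/L},\\
\pi_b&=&\frac{p^b-(\pi_0+\pi_1+\pi_2)/L}{1-3/L}.
\end{eqnarray}
\end{subequations}
The components of each vector add to one, because $\sum_iw_i=1$. Outside $S$, both $s$ and $w$ vanish, so all components there are non-negative. On $S$, the components of $s$, $p^a$ and $p^b$ are strictly positive. Therefore, for large $L$, all five vectors are probability distributions for every $\alpha$.

By construction $\sum_jW_j\pi_j=w$, and so
\begin{equation}
\sum_z\pi_z(i)F_z=\begin{pmatrix}p^a_i&\gamma_Lw_i^*\\ \gamma_Lw_i&p^b_i\end{pmatrix},
\end{equation}
where $z$ runs over $a,b,0,1,2$. Once $\gamma_L$ is smaller than all the overlaps $\gamma^\alpha$, this is the list of $X^\alpha$ accompanied by a spectator of overlap $\gamma_L/\gamma^\alpha$. The lemma and (ii) then give a distribution $u^L$, the same for every $\alpha$, with
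\begin{equation}
\sum_zu^L_z\pi^\alpha_z\in K(X^\alpha).
\end{equation}

As $L\to\infty$, $\pi_a\to p^a$, $\pi_b\to p^b$ and $\pi_0,\pi_1,\pi_2\to s$. Choose a sequence of values of $L$ along which $u^L$ converges to some $u$. Since $K(X^\alpha)$ is closed, the triple $(u_a,\,u_b,\,u_0+u_1+u_2)$ lies in every $T(X^\alpha,s^\alpha)$.
\finish

If $K$ is unchanged by the exchange of $\ket a$ and $\ket b$, it is also implied by $K_{\mu\lambda\nu}$. By convexity one may then take $\lambda=\mu$. The strongest time-symmetric rules therefore form the line segment from $K_{001}$ to the average of the two Born rules.

None of the three requirements can be omitted. The rule $r_i=\text{Tr}\,P_i/\text{Tr}\,I$ obeys (ii) and (iii), but it is not of the form (\ref{point}) in the example (\ref{aad}). The rule $\gamma r_i\leq(p^a_ip^b_i)^{1/2}$ is consistent and obeys (i) and (iii), by the Schwarz inequality. The rule that asserts Eq.~(\ref{abl}) only for the ungrouped paths obeys (i) and (ii). Each of the last two gives $(0,1,0)$ in the example (\ref{aad}), which would require $\nu=1$. Yet each gives only a single distribution when $\ket a=\ket b$, however many paths are in $S$.

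\subsection{Elements of reality and probabilities}

Theorem 1 decides whether any proposed assertion can be made. It can be made by an admissible rule exactly when it holds throughout some $K_{\lambda\mu\nu}(X)$.

\head{Corollary 1}
A path can be excluded by an admissible rule if and only if $P_i\ket a=0$ or $P_i\ket b=0$. The rule $K_{001}$ makes all these exclusions together.

\head{Proof}
If $i\in S$, take $s$ concentrated on $i$. Then $r_i=\lambda p^a_i+\mu p^b_i+\nu>0$ for every triple. The converse is the definition of $K_{001}$.
\finish

The following definition therefore gives every element of reality that any admissible rule can give.

\head{Definition B}
A property $P$ is an element of reality in the RW while the system is measurement-ready for an observable whose paths resolve $P$, and for which each path outside $P$ is orthogonal either to $\ket a$ or to $\ket b$.
\medskip

The set $S$ is the overlap of the forward and backward evolving states, which Vaidman \cite{vaidman13} has used, on the basis of weak traces, to describe the past of a particle. Corollary 1 is a uniqueness theorem for it, in the spirit of the theorem of Bub and Clifton for a single state \cite{bubclifton}.

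No ABL certainty is lost altogether under Definition B. Suppose that $\bra bR\ket a=0$ for a projector $R$ with $R\ket a\neq0$. Let $R'$ project onto the ray of $R\ket a$ and put $R''=R-R'$. Then $R'\ket b=0$ and $R''\ket a=0$, a decomposition due to Leifer and Spekkens \cite{ls}. Hence $I-R$ is an element of reality while the system is ready for $\{I-R,R',R''\}$. In general it is not enough to be ready for $\{I-R,R\}$.

\head{Corollary 2}
Let $P$ be a property, and suppose that $I-P$ contains a path in $S$. (a) An admissible rule can assert $\text{Pr}[P]\geq x$ if and only if
\begin{equation}
x\leq\max\{\bra aP\ket a,\bra bP\ket b\}.
\end{equation}
(b) If $P$ also contains a path in $S$, an admissible rule can assert $\text{Pr}[P]=x$ if and only if $x$ lies in the closed interval between $\bra aP\ket a$ and $\bra bP\ket b$.

\head{Proof}
In $K_{\lambda\mu\nu}$ the probability of $P$ is
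\begin{equation}
\lambda\bra aP\ket a+\mu\bra bP\ket b+\nu s(P),
\end{equation}
where $s(P)$ is the weight that $s$ gives to the paths in $P$. In (a), $s(P)=0$ is possible, which gives the bound. It is attained by $K_{100}$ or $K_{010}$. In (b), $s(P)$ takes every value in $[0,1]$, so the probability is fixed exactly when $\nu=0$.
\finish

If $S$ lies wholly inside or wholly outside $P$, the ABL probability is 1 or 0 and is asserted by $K_{001}$. In every other case it can be carried over to the RW only if it lies between the two Born probabilities. Even then there is a cost, as the next corollary shows.

\head{Corollary 3}
Suppose that an admissible rule excludes, in some arrangement, a path reached by $\ket a$. Suppose also that it excludes, in the same or another arrangement, a path reached by $\ket b$. Then it is implied by $K_{001}$. It ascribes no probability other than 0 or 1 to any property of any system.

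\head{Proof}
Take a triple given by Theorem 1. The first exclusion requires $\lambda=0$ and the second $\mu=0$. Thus $\Delta(S)\subseteq K(X)$ for all $X$. A property whose probability is constant on $\Delta(S)$ has probability 0 or 1.
\finish

\subsection{The need for the measurement-ready condition}

A rule can be said to \emph{dispense with readiness} if its assertions for all the alternative arrangements can be held at once. Precisely, for each $\mathcal H$, $\ket a$ and $\ket b$ there must be one function $f$ on the projectors of $\mathcal H$ such that $(f(P_i))\in K(a,b,\{P_i\})$ for every choice of paths.

\head{Theorem 2}
An admissible rule dispenses with readiness if and only if it is implied by $K_{\lambda,1-\lambda,0}$ for some $\lambda$.

\head{Proof}
For sufficiency take $f(P)=\lambda\bra aP\ket a+(1-\lambda)\bra bP\ket b$.

For necessity, choose states $\ket{a_n},\ket{b_n}$ in $\mathbb C^n$ with overlap $1/n$, for each $n\geq3$. The corresponding $f$ is non-negative and sums to one on every resolution of the identity. By Gleason's theorem \cite{gleason}, $f(P)=\text{Tr}\,\sigma_nP$ for a density operator $\sigma_n$. By (i), $\sigma_n$ is supported on the span of the two states. Thus
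\begin{eqnarray}
\sigma_n&=&x_n\ket{a_n}\bra{a_n}+y_n\ket{b_n}\bra{b_n}\nonumber\\
&&{}+z_n\ket{a_n}\bra{b_n}+z_n^*\ket{b_n}\bra{a_n},
\end{eqnarray}
with $x_n,y_n\geq0$ and $2|z_n|\leq x_n+y_n$. The trace condition is $x_n+y_n+2\,\text{Re}\,z_n/n=1$. The coefficients are therefore bounded, and along a subsequence $x_n\to\lambda$ and $y_n\to1-\lambda$ for some $\lambda\in[0,1]$.

Let $X$ be any arrangement with $m$ paths, and take $n\geq\max(3,2m,1/\gamma)$. Add a spectator that reduces the overlap to $1/n$. The resulting list can be realised in $\mathbb C^n$ and, after a unitary map, with the states $\ket{a_n},\ket{b_n}$. By (i) and (ii),
\begin{equation}
x_np^a+y_np^b+\frac2n\,\text{Re}(z_nw)\in K(X).
\end{equation}
In the limit, $\lambda p^a+(1-\lambda)p^b\in K(X)$.
\finish

For $\nu>0$ the rule $K_{\lambda\mu\nu}$ is not implied by any of these, by Theorem 1(a). So the measurement-ready condition is needed precisely when $\nu>0$. In particular it is needed by every rule of the kind in Corollary 3. Morita, Sasaki and Tsutsui \cite{morita} obtain a single additive assignment that respects both states by allowing complex values. The rule $K_{001}$ keeps ordinary probabilities and depends on the arrangement instead.

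\subsection{Finite contradictions}

The proof of Theorem 1 involves limits and spectators. For an ABL certainty that goes beyond Definition B, a contradiction can be reached without either, and its size can be found exactly.

\head{Theorem 3}
Let $R$ be a projector with $\bra bR\ket a=0$, and suppose that $g=\bra aR\ket a$ and $h=\bra bR\ket b$ are positive. There is an arrangement with overlap $\gamma$ in which $n$ properties, each with the same Gram matrix as $R$, together contain every path, if and only if
\begin{equation}
ng\geq1\quad\text{and}\quad(ng-1)(nh-1)\geq\gamma^2.
\label{copies}
\end{equation}

\head{Proof}
The Gram matrix of $R$ is $G=\text{diag}(g,h)$, and Eq.~(\ref{copies}) says that $nG-\Gamma$ is positive semidefinite. If $n$ such properties contain every path, their sum is at least $I$, so $nG\geq\Gamma$.

Conversely, suppose $nG\geq\Gamma$. Then $n\geq2$, since $g\leq1$ and $\gamma>0$. Also $\Gamma-G\geq0$, because it is the Gram matrix of $I-R$. Take paths $P_0,\dots,P_n$ with matrices
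\begin{equation}
F_0=\frac{nG-\Gamma}{n-1},\qquad F_k=\frac{\Gamma-G}{n-1}\quad(k=1,\dots,n).
\end{equation}
These add to $\Gamma$, and $F_0+F_k=G$. The $n$ properties $P_0+P_k$ are as required.
\finish

Equation (\ref{copies}) holds for all large $n$. A rule obeying (i) and (iii) which excludes $R$ in the arrangement $\{R,I-R\}$ must exclude each $P_0+P_k$, and so every path. Thus any such certainty, repeated in equivalent forms, produces a paradox of the many-box type \cite{av}. The system is measurement-ready for all the conflicting questions at the same time.

\section{Applications}

\subsection{Dispersion-free values of non-commuting observables}

Let $\ket a$ and $\ket b$ be distinct rays that are eigenstates of non-degenerate observables $A$ and $B$. Miller \cite{miller} concludes that $A=a$ is an element of reality while the system is ready for $A$, and that $B=b$ is one while it is ready for $B$. Definition B confirms both conclusions. Since the properties of one arrangement commute, it never gives values to non-commuting observables at the same time.

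However, the first conclusion excludes a path reached by $\ket b$ and the second excludes a path reached by $\ket a$. Corollary 3 therefore applies. An admissible rule that contains these two conclusions cannot contain any ABL probability strictly between 0 and 1, even for a non-degenerate observable for which the system is ready.

As an example, let a spin-$\frac12$ particle be preselected up along $z$ and postselected up along $x$. Let it be ready for the spin component along the bisector of those directions. The ABL probability for ``up'' is $(3+2\sqrt2)/6\approx0.97$. Both Born probabilities are $(2+\sqrt2)/4\approx0.85$, and by Corollary 2 no admissible rule can assert a larger value. A rule that keeps the two conclusions above can assert nothing at all about this component.

In the scheme of Vaidman, Aharonov and Albert \cite{vaa}, each of three spin components of one particle is certain according to Eq.~(\ref{abl}). The particle is entangled with a partner in both selected states. If the system is ready only for one component of the first particle, both paths are in $S$ and there is no element of reality. Suppose that it is also ready for the component of the partner that is perfectly correlated with this one in $\ket a$. Two of the four paths are then orthogonal to $\ket a$, and the ABL certainty makes a third orthogonal to $\ket b$. The element of reality is recovered, for one component at a time.

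\subsection{3-box problem}

\noindent\underline{\it The version of Albert, Aharonov and D'Amato.}
\medskip

\noindent
For the states in Eq.~(\ref{aad}), $S=\{2\}$ while the three boxes are separated. So $x_2$ is an element of reality, as Miller finds. By Corollary 3, this one assertion already limits an admissible rule to what is implied by $K_{001}$.

If the paths are instead $\ket{x_2}$ and $(\ket{x_1}\pm\ket{x_3})/\sqrt2$, all three are in $S$ and there is no non-trivial element of reality. The same is true if the system is ready only for the question whether it is in box 2, although the ABL answer to that question is certain. Here $g=h=\gamma=1/2$ in Theorem 3, so three equivalent questions, and no fewer, give a contradiction.

\medskip
\noindent\underline{\it The version of Aharonov and Vaidman.}
\medskip

\noindent
In Ref.~\cite{av} the states are
\begin{subequations}
\begin{eqnarray}
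\ket a&=&(\ket{x_1}+\ket{x_2}+\ket{x_3})/\sqrt3,\\
\ket b&=&(\ket{x_1}+\ket{x_2}-\ket{x_3})/\sqrt3.
\end{eqnarray}
\end{subequations}
The particle is certain to be found in box 1 if only that box is opened, and likewise for box 2. With the boxes separated, it is measurement-ready for both questions, and each question defines a consistent family. Neither condition therefore removes the contradiction. This is the case $n=2$ of Theorem 3, with $g=h=2/3$ and $\gamma=1/3$, for which the second inequality in Eq.~(\ref{copies}) is an equality. By Corollary 2, no admissible rule can assert a probability above $1/3$ for either box in this arrangement.

Now let boxes 2 and 3 be reversibly recombined into the paths $(\ket{x_2}\pm\ket{x_3})/\sqrt2$. One of these is orthogonal to $\ket b$ and the other to $\ket a$, so box 1 is an element of reality. Recombining boxes 1 and 3 does the same for box 2. The two recombinations cannot be in place together. Under Definition B both certainties survive, each in its own physical circumstances.

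\section{Conclusion}

Miller's proposal ties counterfactual reasoning in TSQT to the interactions that the system really undergoes. It has been shown here exactly what can be asserted on that basis by a rule that is invariant and is stable under spectators and refinement. The strongest such rules are the mixtures in Eq.~(\ref{triangle}), with weights that are the same for all systems.

For elements of reality there is a unique strongest rule, given by Definition B. It requires the system to be ready for a measurement in which each rejected alternative is ruled out by one of the two states alone. Every ABL certainty can be obtained in this way in a suitable arrangement, and the restriction to that arrangement cannot be dropped. A rule that draws elements of reality from both states can ascribe no intermediate probabilities. A time-symmetric rule that does ascribe one is implied by the average of the two Born rules.

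These results concern ascriptions in the RW, for selections by rays, and they depend on requirements (i)--(iii). They do not affect the ABL rule for measurements that are carried out. An account that retains the full ABL rule for unperformed measurements must give up one of the requirements, or decline to combine its assertions even about paths that are separated at the same time.

\end{document}
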